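\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\newcommand{\eps}{\varepsilon}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\tN}{t_{\mathrm{N}}}
\newcommand{\tH}{t_{\mathrm{H}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of weak admissibility for the exponentially twisted cohomology of nondegenerate functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

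\maketitle

\begin{abstract}
Peijiang Liu proved that the exponentially twisted cohomology of a nondegenerate Laurent polynomial is a weakly admissible filtered $\Phi$-module when $p$ is odd and the Hodge--Tate length is at most $p-2$. We give a short proof, by showing that Frobenius is an isometry between two explicit norms. The comparison of de Rham with rigid cohomology and the equality of the Newton and Hodge numbers come out of the same argument. The proof also covers lifts congruent to the Teichm\"uller lift modulo $p$.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The cohomology of a smooth proper scheme over a $p$-adic ring carries a Frobenius and a Hodge filtration. The inequality between the resulting Newton and Hodge polygons goes back to Mazur \cite{Maz}. In $p$-adic Hodge theory it is refined to weak admissibility in the sense of Fontaine \cite{Fon}, which imposes an inequality on every Frobenius-stable subspace.

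For the exponential sums of a nondegenerate Laurent polynomial, Adolphson and Sperber \cite{AS89,AS93} proved a similar inequality of polygons. By work of Bourgeois \cite{Bou} and Li \cite{Li}, their Newton polygon is that of a rigid cohomology group. By work of Yu \cite{Yu}, their Hodge polygon is that of the irregular Hodge filtration. Liu \cite{Liu} conjectured that this inequality also refines to weak admissibility, and proved it for odd $p$ when the filtration is short enough.

To state his result, let $k$ be a finite field of characteristic $p$ and let $K=\mathrm{W}(k)[1/p](\pi)$, where $\pi^{p-1}=-p$. Let $f=\sum_m\bar a_mx^m$ be a Laurent polynomial over $k$ in $x_1,\dots,x_n$, and let $\hat f=\sum_ma_mx^m$, where $a_m$ is the Teichm\"uller lift of $\bar a_m$. The index $m$ always runs over the support of $f$. Let $\Delta$ be the convex hull of this support and the origin. One calls $f$ \emph{nondegenerate} if, for each face $\tau$ of $\Delta$ with $0\notin\tau$, the polynomial $\sum_{m\in\tau}\bar a_mx^m$ has no critical point on the torus $\mathbb{T}^n$ over an algebraic closure. The same definition applies to $\hat f$. With $\mathcal{L}_\pi$ the Dwork $F$-isocrystal, put
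\[
V_{\dR}=H^n_{\dR}(\mathbb{T}^n_K,\,d+\pi\,d\hat f),\qquad
V_{\rig}=H^n_{\rig}(\mathbb{T}^n_k/K,\,f^*\mathcal{L}_\pi).
\]
The first space has the irregular Hodge filtration $F^*_{\irr}$, the second has a Frobenius $\phi_f$, and there is a specialization map $\iota:V_{\dR}\to V_{\rig}$. The \emph{Hodge--Tate length} $\ell$ is the distance between the extreme jumps of $F^*_{\irr}$.

\begin{thm}[{Liu \cite[Theorem 0.2]{Liu}}]\label{thm:main}
Let $p$ be odd, let $f$ and $\hat f$ be nondegenerate, and let $\dim\Delta=n$. Then $\iota$ is bijective. If moreover $\ell\le p-2$, the filtered $\Phi$-module $((V_{\rig},\phi_f),(V_{\dR},F^*_{\irr}),\iota)$ is weakly admissible.
\end{thm}

The proof in \cite{Liu}, the only earlier one known to us, introduces a second connection, built from the Artin--Hasse series, and a second filtered $\Phi$-module. That module is shown to be weakly admissible by constructing special bases of its subobjects over a ramified extension of $K$. The estimates are then moved to the original module along an isomorphism that does not respect the filtration. The comparison with rigid cohomology is taken from \cite{Bou,Li}, and the equality of the Newton and Hodge numbers from \cite{AS93}.

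The proof below needs none of these steps. Put $\eps=1/(p-1)$. We extend the Newton weight $w$ from the cone over $\Delta$ to all of $\Z^n$, and use the valuations $v_b$ given by $v_b(x^u)=-bw(u)$. One finite induction reduces every monomial to a standard basis, with bounds. Together with Dwork's left inverse of Frobenius, these bounds show that $\iota$ is bijective. Next, Dwork's exponential and its inverse are polynomials with $v_\eps\ge0$, up to errors with $v_{\eps/p}\ge p-2$. On the span of the standard basis, $v_\eps$ and $v_{p\eps}$ differ by at most $\ell$, so the errors are harmless when $\ell\le p-2$. For $\phi=p^{-n}\phi_f$ this gives
\[
v_\eps(\phi y)=v_{p\eps}(y).
\]
Since $p\eps=\eps+1$, weak admissibility follows by taking exterior powers.

We quote two results, neither involving Frobenius or $p$-adic analysis, and both also used in \cite{Liu}. They are the description of $(V_{\dR},F^*_{\irr})$ (Theorem \ref{thm:dR}) and Kouchnirenko's dimension formula (Theorem \ref{thm:K}). We also use the integrality of the Artin--Hasse series.

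Several of the ideas have earlier sources. The monomial model is the one in \cite{Liu}, and the inequality $\ge$ in the identity above is what Liu calls NP-agreeability. The constant $p-2$ comes from the same Artin--Hasse term as in \cite[Lemma 4.8]{Liu}. Inside the cone, our reduction is the division procedure of \cite{AS89}. Improving convergence with a left inverse of Frobenius is Dwork's device \cite{Dw}, and it is used for comparison theorems in \cite{Bou} and \cite[Proposition 3.1]{Li}. Proposition \ref{prop:criterion} is a version, for norms, of the fact that a strongly divisible lattice forces weak admissibility \cite{Laf}.

Section \ref{sec:phi} contains this criterion. Section \ref{sec:coh} describes the cohomology groups and estimates Dwork's exponential. The two assertions of Theorem \ref{thm:main} are proved in Sections \ref{sec:np} and \ref{sec:wa}. Section \ref{sec:lifts} treats other lifts of $f$.

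\section{Filtered \texorpdfstring{$\Phi$}{Phi}-modules}\label{sec:phi}

This section contains the linear algebra that we need. Let $O$ be the ring of integers of $K$. Normalize the valuation by $\ord p=1$, so that $\ord\pi=\eps$. Let $\sigma$ be the Frobenius automorphism of $K$ fixing $\pi$.

\begin{dfn}
A \emph{filtered $\Phi$-module} is a finite-dimensional $K$-space $V$ with a $\sigma$-semilinear bijection $\phi$ and a decreasing, exhaustive, separated, left-continuous filtration $F^*$ indexed by $\R$. For a $\phi$-stable subspace $W$ with the induced filtration, put
\[
\tN(W)=\ord\det(\phi|_W),\qquad \tH(W)=\sum_\lambda\lambda\dim\mathrm{gr}_F^\lambda W.
\]
The module is \emph{weakly admissible} if $\tN(W)\ge\tH(W)$ for all such $W$, with equality for $W=V$.
\end{dfn}

A smaller filtration on $W$ can only lower $\tH(W)$, so no other subobjects need to be considered.

\begin{prop}\label{prop:criterion}
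Let $V$ be a filtered $\Phi$-module with a basis $(e_i)$ and real weights $(w_i)$ such that $F^{-\lambda}V=\langle e_i\mid w_i\le\lambda\rangle$ for all $\lambda$. For $b\in\R$, put $v_b(\sum c_ie_i)=\min_i(\ord c_i-bw_i)$. Suppose that for some $b$,
\begin{equation}\label{eq:criterion}
v_b(\phi y)=v_{b+1}(y)\qquad\text{for all }y\in V.
\end{equation}
Then $V$ is weakly admissible.
\end{prop}

\begin{proof}
Condition \eqref{eq:criterion} says exactly that the coefficient of $e_j$ has order at least $bw_j-(b+1)w_i$ in $\phi e_i$, and at least $(b+1)w_j-bw_i$ in $\phi^{-1}e_i$. These bounds add up in minors. So \eqref{eq:criterion} also holds on $\bigwedge^dV$, where $e_{i_1}\wedge\dots\wedge e_{i_d}$ has weight $w_{i_1}+\dots+w_{i_d}$.

Let $W\ne0$ be $\phi$-stable, and let $\omega$ be the wedge product of a basis of $W$ adapted to its filtration. Then $\omega$ involves only basis vectors of weight at most $-\tH(W)$. Hence
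\[
\tN(W)=v_b(\phi\omega)-v_b(\omega)=v_{b+1}(\omega)-v_b(\omega)\ge\tH(W).
\]
For $W=V$ there is a single basis vector, of weight $-\tH(V)$, and equality holds.
\end{proof}

\section{Exponentially twisted cohomology}\label{sec:coh}

We now write down the two cohomology groups and estimate the series that defines Frobenius. From here on, $p$ is odd, $f$ and $\hat f$ are nondegenerate, and $\dim\Delta=n$.

Let $A=K[x_1^{\pm1},\dots,x_n^{\pm1}]$. Let $A^\dagger$ be the ring of series $\sum_{u\in\Z^n}c_ux^u$ over $K$ with $\ord c_u-b|u|\to\infty$ for some $b>0$. Put
\[
f_i=x_i\partial_i\hat f,\qquad D_i=x_i\partial_i+\pi f_i,
\]
and write $DB=\sum_iD_iB$ for a space of series $B$. Dividing top forms by $\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}$ gives the usual presentations (see \cite{Ber} or \cite[\S2]{Liu})
\[
V_{\dR}=A/DA,\qquad V_{\rig}=A^\dagger/DA^\dagger,
\]
and $\iota$ is induced by $A\subset A^\dagger$. The Frobenius $\phi_f$ is induced by $p^n\phi$, where
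\[
\phi\xi=\Theta^{-1}\varphi(\xi),\qquad
\varphi\Big(\sum c_ux^u\Big)=\sum\sigma(c_u)x^{pu},\qquad
\Theta=\prod_m\theta(a_mx^m),
\]
and $\theta(t)=\exp(\pi(t-t^p))$ is Dwork's exponential.

\begin{thm}[{\cite[Theorem 1.4]{AS97}, \cite[\S4, Theorem 4.6]{Yu}}]\label{thm:dR}
The space $V_{\dR}$ has dimension $n!\vol(\Delta)$. The subspace $F_{\irr}^{n-\lambda}$ is zero for $\lambda<0$, and for $\lambda\ge0$ it is spanned by the classes of the $x^u$ with $u\in\lambda\Delta$.
\end{thm}

Yu works over $\mathbb{C}$. His result applies over $K$ by base change, since $\pi\hat f$ is defined over a number field.

Replacing $(\phi_f,F^*_{\irr})$ by $(\phi,F^{*+n}_{\irr})$ lowers both $\tN(W)$ and $\tH(W)$ by $n\dim W$. This affects neither weak admissibility nor $\ell$. We therefore work with $\phi$ and $F^*=F^{*+n}_{\irr}$, which is the normalization of \cite[\S3]{Liu}.

Describe $\Delta$ by finitely many inequalities $\mu(u)\le1$ and $h(u)\ge0$, where the $\mu$ are rational linear forms and the $h$ are integral linear forms. With $h^-(u)=\max(0,-h(u))$, define
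\[
w_0(u)=\max\big(0,\max_\mu\mu(u)\big),\qquad e(u)=\sum_hh^-(u),\qquad w(u)=w_0(u)+e(u).
\]
We call $w(u)$ the \emph{weight} of $x^u$. The cone over $\Delta$ is the set where $e=0$, and on it $w(u)$ is the least $\lambda\ge0$ with $u\in\lambda\Delta$. On $\R^n$ the function $w$ is continuous, subadditive, positively homogeneous, and positive away from $0$. In particular it is comparable to $|u|$.

For $b\ge0$, let $B_b$ be the completion of $A$ for
\[
v_b\Big(\sum c_ux^u\Big)=\inf_u\big(\ord c_u-bw(u)\big).
\]
Then $v_b(\xi\eta)\ge v_b(\xi)+v_b(\eta)$, and $v_b$ decreases as $b$ increases. The $D_i$ act continuously on each Banach algebra $B_b$, and $A^\dagger=\bigcup_{b>0}B_b$. Since $p$ is odd, we can fix $b_0$ with
\[
\eps/p<b_0<(p-1)/p^2<\eps.
\]

\begin{dfn}
A series in $B_{b_0}$ is \emph{split} if it can be written as $P+Q$ with $P\in A$, $v_\eps(P)\ge0$ and $v_{\eps/p}(Q)\ge p-2$.
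\end{dfn}

Since $v_{\eps/p}\ge v_\eps$, split series have $v_{\eps/p}\ge0$, and products of split series are split.

\begin{lem}\label{lem:split}
The series $\Theta$ and $\Theta^{-1}$ are split.
\end{lem}

\begin{proof}
Use the same notions for power series in one variable $t$ of weight $1$. As $w(m)\le1$, the substitution $t\mapsto a_mx^m$ lowers no $v_b$. So it suffices to treat $\theta(t)^{\pm1}$. Put $s=\pi t$, and let $E(s)=\exp(\sum_{i\ge0}s^{p^i}/p^i)\in1+s\Z_p[[s]]$ be the Artin--Hasse series. Then
\[
\theta(t)=\exp(s+s^p/p)=E(s)\exp(-z),\qquad z=\sum_{i\ge2}s^{p^i}/p^i.
\]
We have $v_\eps(s)=0$, $v_{b_0}(s)>0$ and $v_{\eps/p}(s)=1/p$. Thus truncation at degree $p^2$ splits $E(s)^{\pm1}$.

For $i\ge2$ we have $v_{b_0}(s^{p^i}/p^i)>p^{i-2}(2+\eps)-i\ge\eps$, so $z$ and $\exp(\pm z)$ converge in $B_{b_0}$. Also
\[
v_{\eps/p}(z)=\min_{i\ge2}(p^{i-1}-i)=p-2>\eps.
\]
Since $\ord j!\le(j-1)\eps$ for $j\ge1$, we get $v_{\eps/p}(\exp(\pm z)-1)\ge p-2$. So $\exp(\pm z)$ is split with $P=1$.
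\end{proof}

Following Dwork, put $\psi(\sum c_ux^u)=\sum\sigma^{-1}(c_{pu})x^u$ and $\alpha\xi=\psi(\Theta\xi)$. The homogeneity of $w$ gives
\begin{equation}\label{eq:scale}
v_b(\varphi\xi)=v_{pb}(\xi),\qquad v_{pb}(\psi\xi)\ge v_b(\xi).
\end{equation}
So $\alpha$ maps $B_b$ continuously to $B_{pb}$ for $0<b\le b_0$. From $x_i\partial_i\Theta=\pi(f_i-p\varphi(f_i))\Theta$ we get $\Theta D_i\Theta^{-1}=x_i\partial_i+p\pi\varphi(f_i)$. Hence
\begin{equation}\label{eq:commute}
\alpha\phi=1,\qquad D_i\phi=p\phi D_i,\qquad \alpha D_i=pD_i\alpha.
\end{equation}
The next fact is standard \cite{Ber}; we include its proof.

\begin{lem}\label{lem:inverse}
The maps induced by $\alpha$ and $\phi$ on $V_{\rig}$ are mutually inverse.
\end{lem}

\begin{proof}
As $\alpha(1-\phi\alpha)=0$, it suffices to show that $\ker\alpha\subset DA^\dagger$. If $\alpha\xi=0$, then $\Theta\xi=\sum_i\zeta_i$, where $\zeta_i\in B_b$ involves only monomials $x^u$ with $p\nmid u_i$, and $0<b<\eps$. On the closed subspace of such series, $x_i\partial_i$ is a bijective isometry. Multiplication by $p\pi\varphi(f_i)$ preserves this subspace and raises $v_b$ by at least $p(\eps-b)>0$. So $\Theta D_i\Theta^{-1}$ is bijective on it, and $\Theta^{-1}\zeta_i\in D_iA^\dagger$.
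\end{proof}

\section{The Newton polyhedron module}\label{sec:np}

In this section we identify both cohomology groups with one space of monomials. Let $\M$ be the set of lattice points in the cone over $\Delta$. Let $\overline R$ be the graded ring of $k[x^u\mid u\in\M]$ for the filtration by weight, and let $\bar f_i$ be the class of $x_i\partial_if$ in degree $1$.

\begin{thm}[{\cite{Kou}, see \cite[Theorems 2.17 and 2.18]{AS89}}]\label{thm:K}
The quotient $\overline R/(\bar f_1,\dots,\bar f_n)$ has dimension $n!\vol(\Delta)$ over $k$.
\end{thm}

Choose $\M_{\NP}\subset\M$ whose monomials give a basis of this quotient. Necessarily $0\in\M_{\NP}$. Let $V\subset A$ be the $K$-span of these monomials.

\begin{thm}\label{thm:comparison}
We have $A=V\oplus DA$ and $A^\dagger=V\oplus DA^\dagger$. In particular, $\iota$ is bijective.
\end{thm}

The proof is given after the following quantitative form of the first equality.

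\begin{prop}\label{prop:reduction}
We have $A=V\oplus DA$, and the projection $\rho:A\to V$ extends to a continuous map $B_\eps\to V$ that kills $DB_\eps$. Moreover:
\begin{enumerate}
\item[(1)] $\rho(x^u)$ involves only monomials of weight at most $w(u)$;
\item[(2)] if $b\ge\eps$ and $\xi\in B_b$, then $v_b(\rho\xi)\ge v_b(\xi)$;
\item[(3)] if $b>\eps$ and $\xi\in B_b$, then $\xi-\rho\xi\in DA^\dagger$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\kappa(u)=\eps w_0(u)+\sum_h\ord(h^-(u)!)$. Then $\kappa\le\eps w$, with equality on $\M$. We claim that for each $u\in\Z^n$,
\begin{equation}\label{eq:reduce}
x^u=r_u+\sum_iD_i\eta_{u,i},\qquad v_\eps(r_u)\ge-\kappa(u),\qquad v_0(\eta_{u,i})\ge-\kappa(u),
\end{equation}
where $r_u\in V$ and $\eta_{u,i}\in A$ involve only monomials of weight at most $w(u)$. We use induction on $(e(u),w(u))$ in lexicographic order; both entries are nonnegative and have bounded denominators. It is then enough to obtain \eqref{eq:reduce} up to finitely many terms $cx^{u'}$ such that
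\begin{equation}\label{eq:error}
u'\text{ precedes }u,\qquad w(u')\le w(u),\qquad\ord c\ge\kappa(u')-\kappa(u).
\end{equation}

Suppose first that $u\in\M$, and put $\lambda=w(u)$. Let $S_\lambda$ be the finite free $O$-module on the monomials of weight exactly $\lambda$ with exponent in $\M$. Consider the map $(V\cap S_\lambda)\oplus S_{\lambda-1}^n\to S_\lambda$ sending $(r,(g_i))$ to the weight $\lambda$ part of $r+\sum f_ig_i$. By the choice of $\M_{\NP}$ it is onto modulo $\pi$, so it is onto. Hence $x^u=r+\sum f_ig_i+g_0$, where $g_0$ has coefficients in $O$ and exponents in $\M$ of weight less than $\lambda$. Rewrite this as
\[
x^u=r+\sum_iD_i(g_i/\pi)+\Big(g_0-\pi^{-1}\sum_ix_i\partial_ig_i\Big).
\]
The $g_i$ have weight $\lambda-1$ and vanish unless $\lambda\ge1$. So $r$ and $g_i/\pi$ satisfy the bounds in \eqref{eq:reduce}, and the terms in parentheses satisfy \eqref{eq:error}.

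Suppose next that $u\notin\M$. Choose $h$ with $h(u)=\sum h_iu_i<0$. Computing $\sum h_iD_ix^u$ gives
\[
x^u=\sum_iD_i\Big(\frac{h_ix^u}{h(u)}\Big)-\sum_{m:\,h(m)>0}\frac{\pi h(m)a_m}{h(u)}\,x^{u+m}.
\]
The first sum is as required, since $\ord h(u)\le\kappa(u)$. In the second sum, passing from $u$ to $u+m$ raises $w_0$ by at most $1$, lowers $h^-$ by at least $1$, and raises no other summand of $e$. Thus $e(u+m)<e(u)$, $w(u+m)\le w(u)$ and $\kappa(u+m)\le\kappa(u)+\eps-\ord h(u)$. This gives \eqref{eq:error} and proves the claim.

The map $V\to A/DA$ is therefore onto. It is bijective because the dimensions agree, by Theorems \ref{thm:dR} and \ref{thm:K}. So $\rho(x^u)=r_u$, which gives (1). For $b\ge\eps$, the claim yields
\[
v_b(r_u)\ge-bw(u),\qquad v_{b-\eps}(\eta_{u,i})\ge-bw(u).
\]
The first bound gives the extension of $\rho$ and (2), and $\rho(DB_\eps)=0$ by continuity. If $\sum c_ux^u\in B_b$, the second bound shows that $\sum_uc_u\eta_{u,i}$ converges in $B_{b-\eps}$. This gives (3).
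\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Put $\alpha_V=\rho\alpha|_V$. By \eqref{eq:commute} we have $\rho\alpha=\alpha_V\rho$ on $A=V\oplus DA$, and hence on $B_\eps$ by continuity. The continuous map $\rho\alpha:B_{\eps/p}\to V$ is onto, because $\rho\alpha\phi y=y$ for $y\in V$. It sends the dense subspace $A$ into the closed subspace $\alpha_V(V)$. So $\alpha_V$ is onto, and therefore bijective.

The maps $\alpha_V^{-N}\rho\alpha^N:B_{\eps/p^N}\to V$, for $N\ge0$, are compatible with one another. They extend $\rho$ to a projection $\rho:A^\dagger\to V$ with $\rho\alpha=\alpha_V\rho$, and $\rho(DA^\dagger)=0$ by \eqref{eq:commute}.

Conversely, let $\xi\in A^\dagger$ with $\rho\xi=0$. For large $N$ we have $\alpha^N\xi\in B_{pb_0}$ and $\rho\alpha^N\xi=0$. As $pb_0>\eps$, Proposition \ref{prop:reduction}(3) gives $\alpha^N\xi\in DA^\dagger$. By Lemma \ref{lem:inverse}, $\xi\in DA^\dagger$.
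\end{proof}

We now identify $V_{\dR}$ and $V_{\rig}$ with $V$. The Frobenius becomes $\phi_V=\rho\phi|_V=\alpha_V^{-1}$. By Theorem \ref{thm:dR} and Proposition \ref{prop:reduction}(1), the filtration becomes
\begin{equation}\label{eq:filtration}
F^{-\lambda}V=\langle x^u\mid u\in\M_{\NP},\ w(u)\le\lambda\rangle.
\end{equation}
Since $0\in\M_{\NP}$, the largest weight on $\M_{\NP}$ is $\ell$. As $p\eps=\eps+1$, it follows that
\begin{equation}\label{eq:gap}
v_\eps(y)-\ell\le v_{p\eps}(y)\le v_\eps(y)\qquad\text{for }y\in V.
\end{equation}

\section{Weak admissibility}\label{sec:wa}

It remains to check the hypothesis of Proposition \ref{prop:criterion}. This is the only place where the bound on $\ell$ is used.

\begin{thm}\label{thm:isometry}
If $\ell\le p-2$, then $v_\eps(\phi_Vy)=v_{p\eps}(y)$ for all $y\in V$.
\end{thm}

\begin{proof}
Write $\Theta^{\pm1}=P_\pm+Q_\pm$ as in Lemma \ref{lem:split}. We use \eqref{eq:scale}, \eqref{eq:gap} and Proposition \ref{prop:reduction}(2) throughout.

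We have $\alpha_Vy=\rho\psi(P_+y)+\rho\psi(Q_+y)$, and
\begin{align*}
v_{p\eps}(\rho\psi(P_+y))&\ge v_\eps(P_+y)\ge v_\eps(y),\\
v_{p\eps}(\rho\psi(Q_+y))&\ge v_\eps(\rho\psi(Q_+y))-\ell\ge v_{\eps/p}(Q_+y)-\ell\ge v_\eps(y).
\end{align*}
So $v_{p\eps}(\alpha_Vy)\ge v_\eps(y)$. Applying this to $\phi_Vy$ gives $v_{p\eps}(y)\ge v_\eps(\phi_Vy)$.

For the opposite inequality, use $\rho=\phi_V\rho\alpha$ to write
\begin{equation}\label{eq:iterate}
\phi_Vy=\rho(P_-\varphi y)+\phi_V(Ty),\qquad Ty=\rho\alpha(Q_-\varphi y).
\end{equation}
Since $v_{\eps/p}(\Theta)\ge0$, we have
\[
v_\eps(\rho(P_-\varphi y))\ge v_{p\eps}(y),\qquad
v_\eps(Ty)\ge v_{\eps/p}(Q_-\varphi y)\ge v_\eps(y)+p-2.
\]
The second bound shows that $T^jy\to0$, and with \eqref{eq:gap} it gives $v_{p\eps}(Ty)\ge v_{p\eps}(y)$. Iterating \eqref{eq:iterate}, we obtain
\[
\phi_Vy=\sum_{j\ge0}\rho\big(P_-\varphi(T^jy)\big).
\]
The $j$-th term has $v_\eps\ge v_{p\eps}(T^jy)\ge v_{p\eps}(y)$. Hence $v_\eps(\phi_Vy)\ge v_{p\eps}(y)$.
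\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $\iota$ is bijective by Theorem \ref{thm:comparison}. If $\ell\le p-2$, then by \eqref{eq:filtration} and Theorem \ref{thm:isometry}, Proposition \ref{prop:criterion} applies to $(V,\phi_V,F^*)$ with $b=\eps$.
\end{proof}

\section{Other lifts and a question}\label{sec:lifts}

Liu remarks that his method extends to lifts sufficiently close to $\hat f$, and asks which lifts should be allowed \cite[Remark 4.9 and \S5]{Liu}. The proof above gives an explicit sufficient condition.

Let $g=\hat f+p\delta$ be nondegenerate, where $\delta$ is a Laurent polynomial over $O$ with support in $\Delta$. Every nondegenerate lift of $f$ to $\mathrm{W}(k)$ with support in $\Delta$ has this form. The specialization map $H^n_{\dR}(\mathbb{T}^n_K,d+\pi\,dg)\to V_{\rig}$ is induced by multiplication by $\exp(\pi p\delta)$.

\begin{prop}
Both conclusions of Theorem \ref{thm:main} hold with $g$ in place of $\hat f$.
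\end{prop}

\begin{proof}
Conjugation by $\exp(\pi p\delta)$ replaces $\hat f$ by $g$ in the $D_i$. It replaces $\Theta$ by $\Theta\exp(z)$, where $z=\pi p(\delta-\varphi\delta)$. The Teichm\"uller property served only to put $\Theta$ in the product form used in Lemma \ref{lem:split}, so it suffices to show that $\exp(\pm z)$ is split.

We have $v_b(z)\ge\eps+1-pb$. Thus $v_{b_0}(z)>\eps$, $v_\eps(z)\ge0$ and $v_{\eps/p}(z)\ge1$. Take $P=\sum_{j<p}(\pm z)^j/j!$. The terms with $j\ge p$ have $v_{\eps/p}\ge j-(j-1)\eps\ge p-1$.
\end{proof}

We do not settle Liu's conjecture for $p=2$ or for $\ell>p-2$. The coefficient of $s^{p^2}$ in $\exp(s+s^p/p)$ has order exactly $-2$, so the constant $p-2$ in the splitting of $\theta$ cannot be raised. One may ask whether, for larger $\ell$, the identity \eqref{eq:criterion} holds for some other basis adapted to the filtration.

\end{document}
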